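\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks[1]
\title{A Sharp Threshold for Shotgun Assembly of Random Graphs from Their 2-Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the random graph $\mathcal G(n,p)$ from the multiset of its unlabeled rooted neighborhoods of radius two. Recovery was known to fail for $n^{-5/4}\ll p\leq\frac13n^{-3/4}(\ln n)^{1/4}$ and to succeed for $p\geq n^{-2/3-\eta_0}$, where $\eta_0>0$ is a small constant. We close this polynomial gap and show that there is a sharp threshold at
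\[
p=\frac{\sqrt3}{2}\,n^{-3/4}(\ln n)^{1/4}.
\]
We first prove that, below the threshold, two edges can be switched so that the graph changes and its neighborhoods do not. We then prove that, above the threshold, the neighborhoods determine the graph with high probability. Both proofs rely on labels that do not depend on the unknown vertex order inside a neighborhood.
\end{abstract}

\section{Introduction}\label{sec:introduction}
\IEEEPARstart{S}{hotgun} assembly is the problem of recovering a large object from an unordered collection of local pieces. It is modeled on DNA sequencing, and it has been studied for lattices, jigsaw puzzles, graphs, and matrices~\cite{mossel2019,gaudio2022,huang2021,ding2023,johnston2022,balister2024}. The pieces carry no positions, so the assembler must work out how they overlap from their shapes alone.

Mossel and Ross~\cite{mossel2019} introduced the problem for graphs. The $r$-neighborhood of a vertex $x$ is the subgraph induced by the vertices at distance at most $r$ from $x$, rooted at $x$ and otherwise unlabeled. A graph is $r$-reconstructible if the multiset of its $r$-neighborhoods determines it up to isomorphism. The basic question is to find the values of $p$ for which the Erd\H{o}s--R\'enyi graph $\mathcal G(n,p)$ is $r$-reconstructible with high probability.

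For $r=1$, Huang and Tikhomirov~\cite{huang2021} located the threshold at $p=n^{-1/2+o(1)}$. Johnston, Kronenberg, Roberts, and Scott~\cite{johnston2022} determined the thresholds for every $r\geq3$. Ding, Jiang, and Ma~\cite{ding2023} found the radius that is needed when the average degree is constant.

The case $r=2$ was left open. For $p=n^{-\alpha}$, Gaudio and Mossel~\cite{gaudio2022} proved reconstructibility for $\alpha\in(0,1/2)\cup(1/2,3/5)$ and non-reconstructibility for $\alpha\in(3/4,1)$. Johnston et al.~\cite{johnston2022} proved reconstructibility for $p\geq n^{-2/3-\eta_0}$, with a small constant $\eta_0>0$, and non-reconstructibility for $n^{-5/4}\ll p\leq\frac13n^{-3/4}(\ln n)^{1/4}$. They asked whether the threshold is $n^{-3/4}$ up to a polylogarithmic factor. To our knowledge, these are the best previous bounds. The known positive results find each edge from a signature that is visible from both of its ends. Near $p=n^{-3/4}$, the neighborhoods of two adjacent vertices overlap too little to give a unique signature of this kind.

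In this paper, we answer the question and also determine the logarithmic factor and the leading constant. The relevant parameter is $\mu=n^3p^4$, which is asymptotically the expected number of $5$-cycles through an edge. We show that the threshold is $\mu=\frac9{16}\ln n$. Equivalently, it is $p=\frac{\sqrt3}2n^{-3/4}(\ln n)^{1/4}$.

Our proofs use labels similar to one that Li, Sun, and Ge~\cite{li2026} use to decode arrays that have lost a row and a column. They group the columns by their numbers of zeros, and they label a row by its number of zeros in each group. This label does not depend on the unknown column order, and a random exchange argument shows that two labels rarely collide. In our problem every neighborhood has its own unknown vertex order, and we use two labels that do not depend on it. The first is their label applied to an adjacency matrix. It is the degree profile of a vertex, which is also familiar from graph isomorphism~\cite{czajka2008,mossel2019}. It enters both bounds and accounts for the constant $9/16$. The second label belongs to one end of an edge. It lists the other edges at that end that share a $5$-cycle with the given edge, and it does not depend on the order of the vertices at distance two. For this label we prove a robust collision bound.

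For the lower bound, we switch two edges, as in~\cite{johnston2022}, and find the exact point at which such switches disappear. For the upper bound, let $H$ be any graph with the same neighborhoods as the random graph $G$. We first show that $H$ and $G$ share almost all of their edges. To make a union bound affordable, we describe only a small random part of the unknown isomorphisms. A sampling step with this purpose was used by Huang and Tikhomirov~\cite{huang2021} for $r=1$. We then count corners of $5$-cycles in $G$ and in $H$. The count shows that almost all edges on which the graphs differ lie in few $5$-cycles, and the degree labels exclude this last possibility.

The paper proceeds as follows. Section~\ref{sec:preliminaries} fixes the notation and the model and collects probability bounds. Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:approx} and~\ref{sec:exact} prove approximate and exact reconstruction, respectively. Section~\ref{sec:conclusion} closes with two open questions.

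\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations}
All graphs are simple and have vertex set $V=\{1,\ldots,n\}$. We write $E(G)$ for the edge set, $N_G(x)$ for the set of neighbors of $x$, and $xy$ for the pair $\{x,y\}$. The length of a path is its number of edges. A \emph{pentagon} is a cycle of length five, not necessarily induced. A \emph{dart} is an ordered pair of adjacent vertices. We say that the dart $(x,y)$ is at $x$ and has head $y$.

Throughout, $G$ is distributed as $\mathcal G(n,p)$, and
\[
d=np,\qquad \theta=n^2p^3=\frac{d^3}n,\qquad \mu=n^3p^4=\frac{d^4}n .
\]
Except in Lemma~\ref{lem:known} and Corollary~\ref{cor:threshold}, we assume that
\begin{equation}\label{eq:range}
\mu\geq1\qquad\text{and}\qquad p\leq n^{-2/3-\eta}
\end{equation}
for a fixed $\eta\in(0,1/12)$. Thus $n^{1/4}\leq d\leq n^{1/3}$ and $\theta\leq n^{-\eta}$. Implied constants depend only on $\eta$ and on a fixed $\epsilon>0$, and $n$ is sufficiently large. An event holds with high probability if its probability tends to one as $n\to\infty$.

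\subsection{Reconstruction Model}
Let $B_G(x)$ denote the $2$-neighborhood of $x$ in $G$.

\begin{definition}\label{def:mate}
A graph $H$ is a \emph{mate} of $G$ if, for every $x\in V$, there is an isomorphism $g_x:B_H(x)\to B_G(x)$ with $g_x(x)=x$.
\end{definition}

A graph has the same multiset of $2$-neighborhoods as $G$ exactly when some relabeling of it is a mate of $G$. Hence $G$ is $2$-reconstructible if and only if all of its mates are isomorphic to $G$. Whenever we consider a mate, we also fix an arbitrary choice of the maps $g_x$.

\begin{definition}\label{def:label}
The \emph{degree label} $\lambda_x(G)$ of a vertex $x$ is the vector with coordinates
\[
\lambda_x(G)_j=|\{y\in N_G(x):\deg_G(y)=j\}|,\qquad 1\leq j\leq n.
\]
\end{definition}

\begin{lemma}\label{lem:invariant}
Let $H$ be a mate of $G$ and let $x\in V$. Then $\deg_H(x)=\deg_G(x)$ and $\lambda_x(H)=\lambda_x(G)$. The map $g_x$ sends $N_H(x)$ onto $N_G(x)$, and it sends the pentagons of $H$ through $x$ bijectively to the pentagons of $G$ through $x$. In particular, $G$ and $H$ have the same number of pentagons.
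\end{lemma}
\begin{IEEEproof}
The $2$-neighborhood of $x$ contains every edge at $x$, every edge at a neighbor of $x$, and every pentagon through $x$. All statements about $x$ follow. Summing over $x$ counts each pentagon five times.
\end{IEEEproof}

The following results are used only to extend our theorems beyond the range~\eqref{eq:range}.

\begin{lemma}[\cite{johnston2022}]\label{lem:known}
There is a constant $\eta_0>0$ such that $G$ is $2$-reconstructible with high probability if $p\geq n^{-2/3-\eta_0}$. If $p=\omega(n^{-5/4})$ and $p\leq\frac13n^{-3/4}(\ln n)^{1/4}$, then with high probability $G$ is not $2$-reconstructible.
\end{lemma}

\subsection{Useful Tools}
In the next two lemmas, $\mathcal F$ is a family of sets of pairs. A member of $\mathcal F$ is present if all of its pairs are edges of $G$. Let $Z$ be the number of present members and let $\nu=\E Z$.

\begin{lemma}[\cite{erdos1990}]\label{lem:disjoint}
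For every integer $K\geq1$, the probability that $K$ pairwise disjoint members of $\mathcal F$ are present is at most $\nu^K/K!\leq(e\nu/K)^K$.
\end{lemma}

\begin{lemma}[{Janson's inequalities~\cite[Theorems 2.14 and 2.18]{janson2000}}]\label{lem:janson}
Let $\Delta$ be the sum of $p^{|F\cup F'|}$ over the ordered pairs of distinct intersecting members $F,F'\in\mathcal F$. Then $\Pr(Z=0)\leq e^{-\nu+\Delta}$. For $0<b\leq1$, we also have
\[
\Pr(Z\leq b\nu)\leq\exp\left(-(1-b+b\ln b)\frac{\nu^2}{\nu+\Delta}\right).
\]
\end{lemma}

We use Chernoff's bound and the following standard facts about the binomial distribution. For $n/2\leq n'\leq n$, every point probability of $\mathrm B(n',p)$ is $O(d^{-1/2})$. Two independent $\mathrm B(n,p)$ variables are equal with probability $\kappa=\Theta(d^{-1/2})$. Replacing $n$ by $n-O(1)$ changes $\kappa$ by $O(p)=o(\kappa)$.

Let $S$ be a vertex set of bounded size, and condition on the pairs inside $S$. The degrees of the vertices of $S$ are then independent shifted $\mathrm B(n-|S|,p)$ variables. Hence $r$ independent equalities among these degrees hold with probability $O(d^{-r/2})$. If the equalities involve disjoint pairs of vertices, then the Cauchy--Schwarz inequality bounds this probability by $(1+o(1))\kappa^r$.

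\begin{lemma}\label{lem:fewpaths}
Let $S\subseteq V$ with $|S|\leq20$, and let $\mathcal E$ be an event determined by the pairs that meet $S$. Fix $t\geq1$ distinct pairs inside $S$. Let $Y$ count the paths of length four that join one of these pairs and have their interior outside $S$. For fixed $\beta\in(0,1)$,
\begin{equation}\label{eq:few}
\Pr(\mathcal E,\ Y\leq\beta t\mu)\leq\Pr(\mathcal E)\,e^{-(1-\beta+\beta\ln\beta-o(1))t\mu}+e^{-n^{1/13}}.
\end{equation}
If $\mu\leq\ln n$, then
\begin{equation}\label{eq:none}
\Pr(\mathcal E,\ Y=0)\leq(1+o(1))\Pr(\mathcal E)\,e^{-t\mu}+e^{-n^{1/13}}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Expose the pairs that meet $S$. A private neighbor of $x\in S$ is a vertex outside $S$ whose only neighbor in $S$ is $x$. The number of private neighbors of $x$ is binomial with mean $d-O(1)$. Except with probability $e^{-n^{1/13}}$, all of these numbers lie within $d^{2/3}$ of $d$. Fix such an outcome.

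Let $\mathcal F$ consist of the sets $\{aw,wb\}$, where $a$ and $b$ are private neighbors of the two ends of a prescribed pair, and $w$ is neither in $S$ nor a private neighbor. These sets consist of unexposed pairs. Each present member gives a different path counted by $Y$, so $Z\leq Y$. We have $\nu=t\mu(1+O(d^{-1/3}))$. Each member meets $O(d)$ others, each in one pair, so $\Delta=O(\nu dp)=O(\nu n^{-1/3})$. Both bounds now follow from Lemma~\ref{lem:janson}.
\end{IEEEproof}

We apply Lemma~\ref{lem:fewpaths} only to polynomially many configurations, so we omit the term $e^{-n^{1/13}}$ below.

\section{A Switching Type Lower Bound}\label{sec:lower}
In this section, we construct a mate of $G$ by exchanging the ends of two edges. The degree labels show that this mate is not isomorphic to $G$. Their distinctness is known~\cite{czajka2008}, and we include a short proof by the exchange argument of~\cite{li2026}.

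\begin{lemma}\label{lem:distinct}
With high probability, the labels $\lambda_x(G)$, $x\in V$, are pairwise distinct.
\end{lemma}
\begin{IEEEproof}
Fix $x\ne y$. Expose the pair $xy$ and, for every other vertex, its number of neighbors in $\{x,y\}$. Let $D$ be the set of vertices for which this number is one. Except with probability $e^{-\Omega(d)}$, we have $d\leq|D|\leq4d$. Next expose the pairs inside $D$. The degrees of the vertices of $D$ are now independent, with point probabilities $O(d^{-1/2})$. Set $r=\lceil3\log_2n\rceil$. The probability that these degrees take at most $r$ values is at most $n^r(O(r)/\sqrt d)^{d}=o(n^{-3})$.

Finally, expose the remaining pairs outside $\{x,y\}$. This determines the degrees of all vertices other than $x$ and $y$. Each vertex of $D$ is still joined to $x$ or to $y$ by an independent fair coin. If $\lambda_x(G)=\lambda_y(G)$, then $\deg_G(x)=\deg_G(y)$, so a possible edge $xy$ contributes equally to both labels. The same is true of the common neighbors. Thus every degree class of $D$ must be split evenly between $x$ and $y$. These events are independent and each has probability at most $1/2$. Hence the two labels agree with probability $O(n^{-3})$, and the union bound gives the result.
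\end{IEEEproof}

\begin{definition}\label{def:switch}
Let $u,v,u',v'$ be distinct vertices, and let $S$ be the set of these vertices. The tuple $(u,v,u',v')$ is a \emph{switch} if the following conditions hold.
\begin{enumerate}
\item The edges inside $S$ are exactly $uv$ and $u'v'$. Moreover, $\deg_G(u)=\deg_G(u')$ and $\deg_G(v)=\deg_G(v')$.
\item The four sets $N_G(x)\setminus S$, $x\in S$, are pairwise disjoint, and their union spans no edge.
\item No path of length four with its interior outside $S$ joins $\{u,u'\}$ to $\{v,v'\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:switchmate}
If $(u,v,u',v')$ is a switch, then the graph $H$ obtained from $G$ by replacing $uv,u'v'$ with $uv',u'v$ is a mate of $G$.
\end{lemma}
\begin{IEEEproof}
Let $G^-=G-uv-u'v'$. In $G^-$, the sets $\{u,u'\}$ and $\{v,v'\}$ are at distance at least five, and any two vertices of $S$ are at distance at least four. By symmetry, there are three kinds of roots to consider.

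For the root $u$, the graph $B_G(u)$ consists of $B_{G^-}(u)$ and a star with $\deg_G(v)-1$ leaves whose center $v$ is joined to $u$. There are no further edges. The graph $B_H(u)$ has the same description with $v'$ in place of $v$, and these two vertices have equal degrees. For a root $z\in N_G(u)\setminus S$, both neighborhoods consist of $B_{G^-}(z)$ and one leaf attached to $u$. For a root $z$ at distance at least two from $S$, both neighborhoods have the vertex set of $B_{G^-}(z)$. This set cannot meet both $\{u,u'\}$ and $\{v,v'\}$, so both neighborhoods equal $B_{G^-}(z)$.
\end{IEEEproof}

\begin{lemma}\label{lem:switchexists}
If $1\leq\mu\leq(\frac9{16}-\epsilon)\ln n$, then with high probability $G$ has a switch.
\end{lemma}
\begin{IEEEproof}
Here $d=n^{1/4+o(1)}$. Set $P_0=p^2\kappa^2e^{-4\mu}$, and let $X$ be the number of switches.

Fix a tuple. Condition~1) has probability $(1+o(1))p^2\kappa^2$, and this estimate remains valid if we also require the four degrees to lie within $d^{2/3}$ of $d$. Given the degrees, the four sets in Condition~2) are disjoint with probability $1-O(d^2/n)$. Their union then spans no edge with probability $1-O(\theta)$. Condition~3) now asks that no vertex outside $S$ and this union has a neighbor in each of two given disjoint sets of size $2d+O(d^{2/3})$. The vertices behave independently, so the probability is at least
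\[
\left(1-4d^2p^2\bigl(1+O(d^{-1/3})\bigr)\right)^n=(1+o(1))e^{-4\mu}.
\]
Therefore $\E X\geq(1-o(1))n^4P_0$.

For two disjoint tuples, we apply~\eqref{eq:none} with $t=8$. The event $\mathcal E$ states that the four edges are present and the four degree equalities hold. Both tuples are thus switches with probability at most $(1+o(1))P_0^2$.

There are $O(n^{8-j})$ pairs of tuples that share $j\geq1$ vertices. Such tuples share at most $\lfloor j/2\rfloor$ of their prescribed edges and at most $\lfloor j^2/4\rfloor$ of the pairs in Condition~3). At least $4-\lfloor j/2\rfloor$ of their degree equalities are independent, since the equalities form two matchings and every cycle in their union uses at least two shared vertices. By~\eqref{eq:none}, the contribution of these pairs to $\E X^2$, divided by $(n^4P_0)^2$, is
\[
O\left(n^{-j}\bigl(\sqrt d/p\bigr)^{\lfloor j/2\rfloor}e^{\lfloor j^2/4\rfloor\mu}\right).
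\]
We have $\sqrt d/p=n^{7/8+o(1)}$. For $j=1,2,3,4$, the exponent of $n$ in this expression is at most $-1$, $-9/16$, $-1$, and $-4\epsilon$, respectively, up to $o(1)$. Thus $\E X^2\leq(1+o(1))(\E X)^2$, and $\Pr(X>0)\geq(\E X)^2/\E X^2$ tends to one.
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
Fix $\epsilon>0$. If $1\leq n^3p^4\leq(\frac9{16}-\epsilon)\ln n$, then with high probability $G$ is not $2$-reconstructible.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:switchmate} and~\ref{lem:switchexists}, $G$ has a mate $H\ne G$. Every vertex has the same degree label in $G$ and $H$, and these labels are distinct by Lemma~\ref{lem:distinct}. An isomorphism from $G$ to $H$ preserves labels, so it would have to be the identity. Hence $H$ is not isomorphic to $G$.
\end{IEEEproof}

\section{Approximate Reconstruction}\label{sec:approx}
In this section and the next, we assume~\eqref{eq:range} and
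\begin{equation}\label{eq:above}
\mu\geq\left(\frac9{16}+\epsilon\right)\ln n.
\end{equation}
Set $\delta=(\ln n)^{-1/10}$. We often use that $\mu\geq\delta^{-10}/2$ and $\theta^{1/2}\leq\delta^2$. The goal of this section is to show that a mate differs from $G$ in only $O(\delta nd)$ edges.

The randomness of $G$ enters only through Lemmas~\ref{lem:local}, \ref{lem:thin}, \ref{lem:seed}, and~\ref{lem:mixing}, and Lemma~\ref{lem:seed} is applied to three fixed families. All other statements in these two sections hold deterministically on the intersection of the resulting events. In particular, they hold for all mates at once, with the same implied constants.

\subsection{Short Paths and Thin Pairs}
\begin{lemma}\label{lem:local}
There is a constant $C$ such that the following statements hold with high probability.
\begin{enumerate}
\item Every degree in $G$ is at most $2d$.
\item Any two vertices are joined in $G$ by at most $C\mu$ paths of length four. At most $C$ of them pass through any given third vertex.
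\item In $G$ and in every mate of $G$, each edge lies in at most $C\mu$ pentagons. An edge and a vertex outside it lie in at most $C$ common pentagons, and so do two distinct edges.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Statement~1) is Chernoff's bound. Set $K=\lceil3/\eta\rceil$. The expected number of paths of length two or three between two given vertices is at most $\theta$ for each length. By Lemma~\ref{lem:disjoint}, with high probability no two vertices are joined by $K$ edge-disjoint paths of length two, or by $K$ edge-disjoint paths of length three. Paths of length two with the same ends are edge-disjoint, so there are fewer than $K$ of them. Consequently, at most $2K$ paths of length three with given ends pass through a given interior vertex. Each such path shares an interior vertex with a member of a maximal edge-disjoint family, so there are at most $4K^2$ of them.

A third vertex splits a path of length four into two shorter paths. This gives the second part of Statement~2). The probability that two given vertices are joined by $\lceil10\mu\rceil$ edge-disjoint paths of length four is at most $(e/10)^{10\mu}\leq n^{-6}$. The same argument with a maximal family now gives the first part.

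For $G$, Statement~3) follows from Statement~2). For an edge $xy$ of a mate, we apply $g_x$ and use Lemma~\ref{lem:invariant}.
\end{IEEEproof}

Set $c=(\frac9{16}+\frac\epsilon2)/(\frac9{16}+\epsilon)$, and fix $\beta\in(0,1)$ so small that $1-\beta+\beta\ln\beta>c$.

\begin{definition}\label{def:thin}
A pair of vertices is \emph{thin} if it is joined in $G$ by at most $\beta\mu$ paths of length four. Otherwise it is \emph{thick}. A \emph{thin trail} of length $2k$ is a sequence $z_0,\ldots,z_{2k}$ such that the $2k$ pairs $z_{i-1}z_i$ are distinct and thin, $z_{i-1}z_i\in E(G)$ for odd $i$, and $\deg_G(z_i)=\deg_G(z_{i+2})$ for $0\leq i\leq2k-2$. It is closed if $z_0=z_{2k}$.
\end{definition}

\begin{lemma}\label{lem:thin}
The following statements hold with high probability.
\begin{enumerate}
\item Every vertex lies in at most four thin edges of $G$.
\item Every edge of $G$ lies in $O(1)$ pentagons of $G$ that contain a different thin edge.
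\item There is no thin trail of length $18$, and no closed thin trail of length $2k$ with $2\leq k\leq9$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Set $\xi=e^{-c\mu}$. Since $\mu e^{-c\mu}$ decreases for $\mu>1/c$, we obtain $\mu\xi\leq n^{-9/16-\epsilon/3}$ from~\eqref{eq:above}. By~\eqref{eq:few}, requiring $t$ distinct pairs of a bounded configuration to be thin multiplies its probability by at most $\xi^t$.

The expected number of stars with five thin edges is at most $n(d\xi)^5\leq n^{1+5(1/3-9/16)}=o(1)$. This proves Statement~1).

Next consider four internally disjoint paths of length four with the same ends, each containing a thin edge. The expected number of such configurations is at most $n^2(4\mu\xi)^4=o(1)$. Hence, for each edge $xy$, there are nine vertices outside $xy$ that meet all pentagons counted in Statement~2). Lemma~\ref{lem:local} bounds the number of these pentagons by $9C$.

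A thin trail of length $2k$ on $h$ distinct vertices has $k$ prescribed edges, $2k$ thin pairs, and at most two distinct degrees. The expected number of such trails is therefore
\[
O\bigl(n^hp^kd^{-(h-2)/2}\xi^{2k}\bigr),
\]
and this bound increases with $h$. Recall that $d=(n\mu)^{1/4}$. For closed trails, $h\leq2k$, and the bound is
\[
O\bigl(d(n\xi^2)^k\bigr)=O\bigl(n^{1/4-k/8-2k\epsilon/3}\bigr)=o(1)\qquad(k\geq2).
\]
For trails of length $18$, we have $h\leq19$, and the bound is $O(n\sqrt d\,(n\xi^2)^9)=O(n^{-6\epsilon})$.
\end{IEEEproof}

\subsection{Predicting Edges from a Short Description}
The next lemma says that a short description cannot point to many edges of $G$, even if it may refer to other edges of $G$.

\begin{definition}\label{def:seed}
A \emph{test} is an ordered pair $(e,F)$, where $e$ is a pair of vertices and $F$ is a set of at most seven pairs with $e\notin F$. A \emph{seed} $\sigma$ is a set of tests. For a graph $R$, let
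\[
T_\sigma(R)=\{e:(e,F)\in\sigma\text{ for some }F\subseteq E(R)\}.
\]
The members of $T_\sigma(G)\cap E(G)$ are the \emph{hits} of $\sigma$.
\end{definition}

\begin{lemma}\label{lem:seed}
For each integer $s\geq1$, let $\mathcal S_s$ be a family of at most $n^{10s}$ seeds that does not depend on $G$. With high probability, for every $s$, every $\sigma\in\mathcal S_s$ has
\[
O\bigl(s+\theta^{-1/2}p\,|T_\sigma(G)|\bigr)
\]
hits.
\end{lemma}
\begin{IEEEproof}
For $\sigma\in\mathcal S_s$, set $K_\sigma(R)=\frac{22}\eta\bigl(s+\theta^{-1/2}p|T_\sigma(R)|\bigr)$. Call $G$ bad if some seed has more than $2^9K_\sigma(G)$ hits. Color the edges of $G$ red or blue by independent fair coins, and let $R$ be the red graph.

Fix a bad graph and a seed that shows it is bad. For each hit $e$, choose a test $(e,F)$ with $F\subseteq E(G)$. With probability at least $2^{-8}$, the edge $e$ is blue and all of $F$ is red. Hence, with probability at least $2^{-9}$, this happens for at least a $2^{-9}$ fraction of the hits. In that case $T_\sigma(R)$ contains at least $K_\sigma(G)\geq K_\sigma(R)$ blue edges.

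Now condition on $R$ instead. Each pair outside $R$ is blue independently with probability at most $p$. By Lemma~\ref{lem:disjoint}, a fixed set $T_\sigma(R)$ contains at least $K_\sigma(R)$ blue edges with probability at most
\[
\theta^{K_\sigma(R)/2}\leq n^{-11s}.
\]
Therefore $2^{-9}\Pr(G\text{ is bad})\leq\sum_{s\geq1}n^{10s}n^{-11s}=o(1)$.
\end{IEEEproof}

In each application, a seed in $\mathcal S_s$ is determined by $s$ tuples of at most four vertices, each tuple being of one of at most three kinds. The bound $|\mathcal S_s|\leq n^{10s}$ is then automatic.

\subsection{Pentagon Labels}
The pentagon label of a dart $(x,a)$ of $G$ is the set of neighbors $a'$ of $x$ such that $a,x,a'$ are consecutive on a pentagon. Equivalently, $a$ and $a'$ are joined by a path of length three that avoids $x$. This label can be read from $B_G(x)$ without knowing the names of the vertices at distance two. We show that a different vertex $y$ cannot reproduce much of the label of $a$, even if each coordinate $a'$ may be replaced by a vertex from a short list.

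Let $H$ be a mate of $G$. A dart $(x,y)$ of $H$ is \emph{moved} if $g_x(y)\ne y$, and $X_x$ denotes the set of heads of the moved darts at $x$. An \emph{oriented pentagon at $x$} is a sequence $(x,y,t,t',y')$ that traverses a pentagon of $H$.

\begin{definition}\label{def:confirmed}
Suppose that a list $\Lambda(y')\subseteq V$ is given for each $y'\in N_H(x)$. The oriented pentagon $(x,y,t,t',y')$ is \emph{confirmed} if $G$ has a path of length two or three that starts at $y$, has second vertex $t$ or $g_y(t)$, and ends in $\Lambda(y')\cup\{g_x(y')\}$.
\end{definition}

\begin{lemma}\label{lem:label}
Let $x\in V$, and suppose that all lists have size at most $\ell$, where $\ell\geq1$. The number of confirmed oriented pentagons $(x,y,t,t',y')$ with $y\in X_x$ is
\[
O\Bigl(|X_x|+\sum_{y'\in N_H(x)}|\Lambda(y')|+\theta^{1/2}\mu\ell\,|X_x|\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
We first define a family of seeds without reference to $G$. A seed is given by a vertex $x$ and two sets $A,A'$ of ordered pairs of vertices, and we take $s=1+|A|+|A'|$. It contains a test $(yz,F)$ whenever $(a,y)\in A$, the pair $yz$ is not in $F$, and $F$ is the union of the following two edge sets:
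\begin{itemize}
\item a pentagon on which $x$ has the neighbors $a$ and $a'$, for some vertex $a'$;
\item a path of length one or two from $z$ to a vertex $z'$ with $z'=a'$ or $(a',z')\in A'$.
\end{itemize}

We may assume that $X_x\ne\varnothing$. Take the seed $\sigma$ with
\[
A=\{(g_x(y),y):y\in X_x\},\qquad
A'=\{(g_x(y'),z'):y'\in N_H(x),\ z'\in\Lambda(y')\}.
\]
For each $(a,y)\in A$, there are at most $C\mu$ pentagons of $G$ through $xa$. Each of them gives at most $\ell+1$ choices for $z'$, and each $z'$ gives $O(d^2)$ choices for $z$. Thus $|T_\sigma(G)|=O(\mu\ell d^2|X_x|)$. Since $pd^2=\theta$, Lemma~\ref{lem:seed} bounds the number of hits by the expression in the statement.

Let $P=(x,y,t,t',y')$ be confirmed, with $y\in X_x$, and let $e$ be the first edge of a confirming path. The pentagon $g_x(P)$ and the rest of that path show that $e$ is a hit, unless $e$ is an edge of $g_x(P)$. In this exceptional case, $g_x(P)$ contains the edge $xg_x(y)$ and the vertex $y$, which is outside this edge. By Lemma~\ref{lem:local}, there are at most $C$ exceptional pentagons for each $y\in X_x$.

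Finally, a hit $e$ leaves two choices for $y$ and then at most two choices for $t$. The edges $xy$ and $yt$ lie in at most $C$ pentagons of $H$. Hence each hit arises from $O(1)$ oriented pentagons.
\end{IEEEproof}

\subsection{Comparing a Mate with the Graph}
To apply Lemma~\ref{lem:label} to an arbitrary mate, we need suitable lists. A \emph{rooted pentagon} $(P,v)$ is a pentagon $P$ with a chosen vertex $v$. Its two edges at $v$ are \emph{near}, and its other three edges are \emph{far}. The map $(P,v)\mapsto(g_v(P),v)$ is a bijection from the rooted pentagons of $H$ to those of $G$.

\begin{lemma}\label{lem:lists}
For every mate $H$, there are sets $L(f)\subseteq E(G)$ of size $O(1/\delta)$, one for each $f\in E(H)$, with the following property. For all but $O(\delta\mu nd)$ rooted pentagons $(P,v)$ of $H$, and for every far edge $f$ of $P$, the set $L(f)$ contains a far edge of $g_v(P)$.
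\end{lemma}
\begin{IEEEproof}
For $f\in E(H)$ and $e\in E(G)$, let $M(f,e)$ count the rooted pentagons $(P,v)$ of $H$ such that $f$ is an edge of $P$ and $e$ is a far edge of $g_v(P)$. For $f=xy$, set
\[
L(f)=\{e:M(f,e)\geq\delta\mu\}\cup\{g_x(f),g_y(f)\}.
\]
Since $\sum_eM(f,e)\leq15C\mu$, we have $|L(f)|=O(1/\delta)$. For $e\in E(G)$, let $I_e$ consist of the rooted pentagons $(P,v)$ of $H$ such that $e$ is a far edge of $g_v(P)$ and $e\notin L(f)$ for every edge $f$ of $P$. Note that $|I_e|\leq3C\mu$. We first prove that
\begin{equation}\label{eq:Ie}
\sum_{e\in E(G)}|I_e|=O(\delta\mu nd).
\end{equation}

Consider seeds given by a graph $Q$, a map $h$ from the darts of $Q$ to $V$, and a set $U\subseteq V$, with $s=1+|E(Q)|+|U|$. For each rooted pentagon of $Q$ with root $v\in U$ and near edges $vx,vx'$, take all paths of length three from $h(v,x)$ to $h(v,x')$ in the complete graph. For each edge $e$ of such a path, the seed contains the test formed by $e$ and the other two edges. If $Q$ has $k$ rooted pentagons with root in $U$, then $|T_\sigma(G)|\leq12kd^2$. By Lemma~\ref{lem:seed}, the seed has $O(s+\theta^{1/2}k)$ hits.

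Keep $G$ and $H$ fixed, and choose one of these seeds at random. Put each edge of $H$ in $Q$ with probability $\delta$, and put each vertex in $U$ with probability $\tau=1/(\delta^5\mu)\leq1$, all independently. Set $h(v,x)=g_v(x)$. Call $(P,v)$ sampled if $P\subseteq Q$ and $v\in U$. This event has probability $\tau\delta^5=1/\mu$. Since $H$ has at most $nd$ edges and $O(\mu nd)$ rooted pentagons, we have $\E s=O(\delta nd)$ and $\E k=O(nd)$. The expected number of hits is therefore $O(\delta nd)$.

Let $Z_e$ be the number of sampled members of $I_e$. If $Z_e>0$, then $e$ is a hit. Condition on a given $(P,v)\in I_e$ being sampled, and divide the members of $I_e$ into three classes.
\begin{itemize}
\item By Lemma~\ref{lem:local}, only $O(1)$ members have root $v$ or share at least two edges with $P$.
\item At most $5\delta\mu$ other members share one edge with $P$, because $M(f,e)<\delta\mu$ for every edge $f$ of $P$. Each is sampled with conditional probability $\tau\delta^4=1/(\delta\mu)$.
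\item Each of the remaining $O(\mu)$ members is sampled with conditional probability $1/\mu$.
\end{itemize}
Thus the conditional expectation of $Z_e$ is $O(1)$, and $\E Z_e^2=O(\E Z_e)$. For nonempty $I_e$, it follows that
\[
\Pr(Z_e>0)\geq\frac{(\E Z_e)^2}{\E Z_e^2}=\Omega\left(\frac{|I_e|}\mu\right).
\]
Summing over $e$ and comparing with the expected number of hits proves~\eqref{eq:Ie}.

Discard the rooted pentagons that belong to some $I_e$. Also discard $(P,v)$ if, for some edge $f$ of $P$, the set $L(f)$ contains two edges of $g_v(P)$. Two edges lie in at most $C$ pentagons of $G$, so the second step discards $O(nd/\delta^2)=O(\delta\mu nd)$ rooted pentagons.

Let $(P,v)$ remain. Each of the five edges of $g_v(P)$ belongs to $L(f)$ for some edge $f$ of $P$. For the far edges this holds by the first step, and for the near edges it holds by the definition of $L(f)$. No set $L(f)$ contains two of these five edges. Membership is therefore a bijection between the edges of $P$ and those of $g_v(P)$. It matches near edges with near edges, and hence far edges with far edges.
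\end{IEEEproof}

Call a dart $(x,y)$ of $H$ thick if $xy$ lies in more than $\beta\mu$ pentagons of $H$. This is equivalent to $xg_x(y)$ being a thick edge of $G$. By Lemma~\ref{lem:thin}, all but at most four of the darts of $H$ at each vertex are thick.

\begin{theorem}\label{thm:approx}
Assume~\eqref{eq:range} and~\eqref{eq:above}. With high probability, every mate $H$ of $G$ satisfies $|E(H)\setminus E(G)|=O(\delta nd)$.
\end{theorem}
\begin{IEEEproof}
Fix $x$. For $y'\in N_H(x)$, let $\Lambda(y')$ be the set of ends of the edges in $L(xy')$. Consider an oriented pentagon $P=(x,y,t,t',y')$ such that $(P,y)$ is not an exception in Lemma~\ref{lem:lists}. The edge $xy'$ is far from the root $y$, so $L(xy')$ contains a far edge of $g_y(P)$. Every such edge contains $g_y(t')$ or $g_y(y')$. Hence the path
\[
y,\ g_y(t),\ g_y(t'),\ g_y(y'),
\]
or its initial part of length two, confirms $P$.

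By Lemma~\ref{lem:label}, the number of these pentagons with $y\in X_x$ is $O(d/\delta+\theta^{1/2}\mu d/\delta)=O(\delta\mu d)$. We sum over $x$ and add the exceptions. In total, $O(\delta\mu nd)$ oriented pentagons start with a moved dart. Each thick dart starts more than $\beta\mu$ oriented pentagons, and at most $4n$ darts are not thick. Thus there are $O(\delta nd)$ moved darts. Both darts of an edge in $E(H)\setminus E(G)$ are moved, which gives the result.
\end{IEEEproof}

\section{Exact Reconstruction}\label{sec:exact}
We now remove the remaining error. Fix a mate $H$. The edges in $E(H)\setminus E(G)$ are called \emph{new}, and those in $E(G)\setminus E(H)$ are called \emph{removed}. Since the degrees agree, each vertex lies in equally many new and removed edges. Let $m$ be the number of new edges. Let $\mathcal A$ be the set of pentagons of $G$ that are not in $H$, and let $\mathcal B$ be the set of pentagons of $H$ that are not in $G$. By Lemmas~\ref{lem:invariant} and~\ref{lem:local},
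\[
|\mathcal A|=|\mathcal B|\leq C\mu m.
\]
We improve this bound by comparing the two families. A typical member of $\mathcal B$ must contain two disjoint new edges, by the collision bound for pentagon labels. In the random graph $G$, on the other hand, few pentagons contain two disjoint edges of a given small set.

\subsection{Small Sets of Edges}
\begin{lemma}\label{lem:mixing}
With high probability, for every $W\subseteq E(G)$ with $|W|\leq\delta^{1/2}nd$, at most $\delta^{1/3}\mu|W|$ pentagons of $G$ contain two disjoint edges of $W$.
\end{lemma}
\begin{IEEEproof}
Assume the conclusions of Lemma~\ref{lem:local}, and suppose that $W$ violates the bound. In each counted pentagon, mark two disjoint edges of $W$ and call the other three edges free. Retain one pentagon for each marked pair. At least $\delta^{1/3}\mu|W|/C$ pentagons are retained.

Choose $W'\subseteq W$ by including each edge independently with probability $\rho=\mu^{-2/3}$. A retained pentagon is active if both of its marked edges are in $W'$. It is clean if it is active and none of its free edges belongs to $W'$ or to another active pentagon.

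Condition on $P$ being active. A free edge of $P$ is in $W'$ with probability at most $3\rho$. At most $3C\mu$ other retained pentagons contain a free edge of $P$. Those that share no marked edge with $P$ are active with probability $\rho^2$. The others share two edges with $P$, so there are $O(1)$ of them. Each of these has a different marked pair and is active with probability $\rho$. Thus $P$ is clean with conditional probability $1-O(\rho+\mu\rho^2)=1-o(1)$.

Let $k=|W'|$, and let $K$ be the number of clean pentagons. Since $\rho\mu=\mu^{1/3}$, we obtain
\[
\E K\geq\frac{\delta^{1/3}\mu^{1/3}}{2C}\,\rho|W|,\qquad
\E k=\rho|W|,\qquad
\frac\mu{nd}\,\E k^2\leq\bigl(\delta^{1/2}\mu^{1/3}+1\bigr)\rho|W|.
\]
We have $\delta\to0$ and $\delta^{1/3}\mu^{1/12}\to\infty$. Hence some outcome satisfies $K>\mu^{1/4}k+100k^2\mu/(nd)$. In this outcome, $k\geq1$ and
\[
K\geq K_k:=\left\lceil\mu^{1/4}k+100kz\right\rceil,\qquad\text{where }z=\frac{k\mu}{nd}.
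\]
The free triples of the clean pentagons are pairwise disjoint and disjoint from $W'$.

It remains to show that $G$ is unlikely to contain such a structure. Fix a set $W'$ of $k$ pairs. A possible free triple is determined by two oriented members of $W'$ and a fifth vertex. The expected number of present triples that avoid $W'$ is thus at most $4k^2np^3=4kz$. By Lemma~\ref{lem:disjoint} and the union bound over $W'$, the probability for a given $k$ is at most
\[
\left(\frac{e\,nd}k\right)^k\left(\frac{4ekz}{K_k}\right)^{K_k}.
\]
The first base equals $e\mu/z$. The second base is at most $4ez$, and it is also at most $4e/100<1/9$. Using the former bound for $k$ of the factors and the latter for the rest gives
\[
\left(4e^2\mu\cdot9^{1-\mu^{1/4}}\right)^k.
\]
The sum over $k\geq1$ tends to zero because $\mu\to\infty$.
\end{IEEEproof}

\subsection{Counting Moved Corners}
A dart $(x,a)$ of $G$ is moved if $g_x^{-1}(a)\ne a$. For a dart that belongs to both graphs, this agrees with the definition for $H$. The darts of new and removed edges are all moved. A vertex $x$ of a pentagon $P$ in either graph is a \emph{moved corner} if one of the two darts of $P$ at $x$ is moved. Let $\gamma(P)$ be the number of moved corners of $P$.

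\begin{lemma}\label{lem:corners}
We have $|\mathcal A|=|\mathcal B|=O(\delta^{1/3}\mu m)$.
\end{lemma}
\begin{IEEEproof}
The map $g_x$ sends the moved darts of $H$ at $x$ onto the moved darts of $G$ at $x$. By Lemma~\ref{lem:invariant}, the two graphs therefore have the same total number of moved corners. The common pentagons contribute equally to both totals, so
\begin{equation}\label{eq:balance}
\sum_{P\in\mathcal A}\gamma(P)=\sum_{P\in\mathcal B}\gamma(P).
\end{equation}

Apply Lemma~\ref{lem:label} at $x$, with $\Lambda(y')=\{y'\}$ for $y'\in X_x$ and $\Lambda(y')=\varnothing$ otherwise. An oriented pentagon $(x,y,t,t',y')$ is then confirmed whenever the path $y,t,t',y'$ lies in $G$. Let $h_x$ be the number of thick moved darts of $H$ at $x$. Since $|X_x|\leq h_x+4$, we obtain
\begin{equation}\label{eq:local}
\bigl|\{(x,y,t,t',y'):y\in X_x,\ \text{none of }yt,tt',t'y'\text{ is new}\}\bigr|=O\bigl(\delta\mu(h_x+4)\bigr).
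\end{equation}

If $h_x\geq1$, then more than $\beta\mu h_x$ oriented pentagons at $x$ start with a moved dart. By~\eqref{eq:local}, at least half of them contain a new edge. Each member of $\mathcal B$ gives ten oriented pentagons, so
\begin{equation}\label{eq:hx}
\sum_{x\in V}h_x\leq\frac{20|\mathcal B|}{\beta\mu}=O(m).
\end{equation}

We now bound the right-hand side of~\eqref{eq:balance} from below. If $P\in\mathcal B$ has two disjoint new edges, then $\gamma(P)\geq4$. Otherwise all new edges of $P$ contain a common vertex $x$, because a pentagon contains no triangle. Such a pentagon is counted in~\eqref{eq:local} for one of the at most $2m$ ends of new edges. By~\eqref{eq:hx}, there are $O(\delta\mu m)$ pentagons of this second kind. Hence
\begin{equation}\label{eq:Bside}
\sum_{P\in\mathcal B}\gamma(P)\geq4|\mathcal B|-O(\delta\mu m).
\end{equation}

For the left-hand side, let $W$ consist of the removed edges and the thick edges of $G$ that have a moved dart. By~\eqref{eq:hx} and Theorem~\ref{thm:approx}, we have $|W|=O(m)$ and $|W|\leq\delta^{1/2}nd$. If $P\in\mathcal A$ and $\gamma(P)\geq4$, then $P$ has two disjoint edges that each have a moved dart. The case in which both belong to $W$ occurs $O(\delta^{1/3}\mu m)$ times by Lemma~\ref{lem:mixing}. In the other case, $P$ contains a thin edge that is not removed. It also contains a removed edge, so this case occurs $O(m)$ times by Lemma~\ref{lem:thin}. Therefore
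\begin{equation}\label{eq:Aside}
\sum_{P\in\mathcal A}\gamma(P)\leq3|\mathcal A|+O(\delta^{1/3}\mu m).
\end{equation}
Since $|\mathcal A|=|\mathcal B|$, the result follows from~\eqref{eq:balance}, \eqref{eq:Bside}, and~\eqref{eq:Aside}.
\end{IEEEproof}

\subsection{The Threshold}
\begin{lemma}\label{lem:mostlythin}
All but $O(\delta^{1/3}m)$ of the $2m$ new and removed edges are thin pairs of $G$.
\end{lemma}
\begin{IEEEproof}
We may assume that $m\geq1$. A thick removed edge lies in more than $\beta\mu$ members of $\mathcal A$. By Lemma~\ref{lem:corners}, there are $O(\delta^{1/3}m)$ such edges.

If a vertex lies in at least eight removed edges, then at least half of them are thick, by Lemma~\ref{lem:thin}. The vertex lies in equally many new edges. Hence only $O(\delta^{1/3}m)$ new edges have such a vertex as an end. Let $Y$ be the set of the other new edges. Each end of an edge in $Y$ lies in at most seven new edges and at most seven removed edges. We count the paths of length four in $G$ that join the ends of an edge in $Y$.

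A path without removed edges closes a member of $\mathcal B$. There are at most $5|\mathcal B|=O(\delta^{1/3}\mu m)$ such paths. By Lemma~\ref{lem:local}, the paths whose first or last edge is removed number at most $14Cm$.

Each remaining path can be written as $x,a,w,b,y$, with $xy\in Y$ and $aw$ removed. Consider the seeds given by two sets $Y_1,Y_2$ of pairs, with $s=|Y_1|+|Y_2|$. Such a seed contains the test $(by,\{xa,wb\})$ for all distinct $x,a,w,b,y$ with $xy\in Y_1$ and $aw\in Y_2$. Let $Y_1=Y$, and let $Y_2$ be the set of removed edges. Choosing $(a,w)$, $x$, $y$, and $b$ in turn gives
\[
|T_\sigma(G)|\leq2m\cdot2d\cdot7\cdot2d.
\]
By Lemma~\ref{lem:seed}, this seed has $O(m)$ hits. The last edge $by$ of each remaining path is a hit. A hit leaves two choices for $y$, at most seven for $x$, and then at most $C$ for the path. Thus $O(m)$ paths remain.

Altogether there are $O(\delta^{1/3}\mu m)$ paths, so $Y$ contains $O(\delta^{1/3}m)$ thick pairs.
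\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Fix $\epsilon>0$ and $\eta\in(0,1/12)$. If $n^3p^4\geq(\frac9{16}+\epsilon)\ln n$ and $p\leq n^{-2/3-\eta}$, then with high probability the only mate of $G$ is $G$ itself. In particular, $G$ is $2$-reconstructible.
\end{theorem}
\begin{IEEEproof}
Suppose that $H\ne G$ is a mate, so that $m\geq1$. At each vertex $x$, we have $\lambda_x(H)=\lambda_x(G)$, and the common edges contribute equally to these labels. We can therefore match the removed darts at $x$ with the new darts at $x$ so that matched darts have heads of equal degree.

Following these matchings partitions the $2m$ new and removed edges into closed trails. Each trail alternates between removed and new edges. It has length at least four, and any two vertices that are two steps apart on it have equal degrees.

By Lemma~\ref{lem:mostlythin}, on one of these trails the fraction of thick pairs is less than $1/20$. If this trail has no thick pair, then it is a closed thin trail of length at most $18$, or it contains a thin trail of length $18$. If it has $j\geq1$ thick pairs, then they divide more than $19j$ thin pairs into at most $j$ runs. One run has at least $20$ pairs, and so it contains $18$ consecutive pairs that begin with a removed edge. This is again a thin trail of length $18$. Every case contradicts Lemma~\ref{lem:thin}.
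\end{IEEEproof}

\begin{corollary}\label{cor:threshold}
Let $p^*=\frac{\sqrt3}2n^{-3/4}(\ln n)^{1/4}$, and fix $\epsilon>0$. If $p\geq(1+\epsilon)p^*$, then $\mathcal G(n,p)$ is $2$-reconstructible with high probability. If $p=\omega(n^{-5/4})$ and $p\leq(1-\epsilon)p^*$, then with high probability it is not $2$-reconstructible.
\end{corollary}
\begin{IEEEproof}
We have $n^3(p^*)^4=\frac9{16}\ln n$. By passing to subsequences, we may treat the following ranges separately. Set $\eta=\min\{\eta_0,1/13\}$. The first statement follows from Theorem~\ref{thm:upper} for $p\leq n^{-2/3-\eta}$ and from Lemma~\ref{lem:known} for larger $p$. The second follows from Theorem~\ref{thm:lower} for $p\geq n^{-3/4}$ and from Lemma~\ref{lem:known} for smaller $p$.
\end{IEEEproof}

Compared with~\cite{johnston2022}, Corollary~\ref{cor:threshold} lowers the sufficient edge probability from $n^{-2/3-\eta_0}$ to $n^{-3/4+o(1)}$. It also raises the constant in the necessary condition from $1/3$ to $\sqrt3/2$.

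\section{Conclusion}\label{sec:conclusion}
We have shown that reconstruction of $\mathcal G(n,p)$ from its $2$-neighborhoods has a sharp threshold at $p=\frac{\sqrt3}2n^{-3/4}(\ln n)^{1/4}$. It is the point at which switches of two edges disappear. Above it, the degree labels and the pentagon labels exclude every other graph with the same neighborhoods. Our proof of uniqueness does not give an efficient algorithm, and it remains open whether the graph can be assembled in polynomial time throughout this range. It would also be of interest to determine the probability of reconstruction inside the critical window.

\end{document}
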